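# Diffusion in mixtures beyond mean field: exact rates and correlation corrections for the dependence on the thermodynamic factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field analyses of jumps between cells predict that the intrinsic diffusivity $D_A$ of a mixture is independent of the thermodynamic factor, and that the tracer diffusivity $D_A^*$ is inversely proportional to it. We treat the cell model without the mean-field approximation. For any free energy, cell size and dimension, exactly one set of transition rates gives the predicted $D_A$ together with the predicted short-time tracer diffusivity. Detailed balance does not select these rates, since other explicit rates give any other dependence. At long times the tracer diffusivity is reduced by a correlation factor. We obtain a closed upper bound for this factor and prove that, in a stable mixture, it is exact to first order in the inverse cell size. To the same order, we obtain the Onsager matrix and tracer diffusivities for any number of species and general rates. For a binary alloy with vacancies, this gives the dependence of the vacancy wind on the thermodynamic factor.

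## I. Introduction

Interdiffusion and tracer experiments measure different coefficients. The intrinsic diffusivity $D_A$ relates the current of species $A$ to its concentration gradient, while the tracer diffusivity $D_A^*$ describes the spreading of labeled atoms. The Darken equation [1], $D_A=\Gamma D_A^*$, fixes their ratio. Here $\Gamma=\Phi v_m/v_B$, where $\Phi$ is the thermodynamic factor, $v_m$ the molar volume and $v_B$ the partial molar volume of $B$. The equation does not say how each coefficient responds to interactions.

Di Pietro Martínez and Hoyuelos [2] addressed this question by dividing the system into cells and expanding the jump rates for large cells. They concluded that $D_A$ is independent of $\Gamma$ and that $D_A^*\propto1/\Gamma$. The argument was later recast with the Widom formula [3,4] and extended to several conserved quantities [5]. These works neglect correlations between jumps and require a stable phase. Correlations have been studied in cell models through approximations and simulations [6,7], and in ideal lattice gases and alloys through the approximate theories of Nakazato and Kitahara [8] and Manning [9].

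Our purpose is to determine when the law of Ref. [2] is exact and to calculate its corrections with controlled errors. We keep the cell model, in which atoms interact only inside a cell, and make no decoupling approximation.

Section II defines the model. In Sec. III we construct the rates for which collective correlations vanish, and in Sec. IV we obtain the exact form of the law. Section V bounds the tracer correlation factor for cells of any size. Section VI gives the leading correlation term for general mixtures. We compare with known results in Sec. VII and conclude in Sec. VIII.

## II. Basic theory

Consider $\mathcal N$ cells of side $a$ on a periodic hypercubic lattice in $d$ dimensions. A cell contains $n=(n_1,\dots,n_K)$ atoms of $K$ mobile species, with $\sum_i n_i\le M$, and has canonical weight $q(n)>0$. Energies are measured in units of $k_BT$. In equilibrium the cells are independent, with distribution $P(n)\propto q(n)e^{\mu\cdot n}$.

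An atom of species $i$ jumps from a cell in state $n$ to a given neighbor in state $m$ with total rate $w_i(n,m)$. This rate is positive if the first cell contains such an atom and the second is not full, and is zero otherwise. With $1_i$ the unit vector of species $i$, detailed balance reads

$$q(n)q(m)\,w_i(n,m)=q(n-1_i)q(m+1_i)\,w_i(m+1_i,n-1_i).\tag{1}$$

The net current is $j_i(n,m)=w_i(n,m)-w_i(m,n)$.

Let $R_i$ be the total displacement of species $i$ along the direction $e_1$. The Onsager matrix is $L_{ik}=\lim_{t\to\infty}\langle R_iR_k\rangle/(2t\mathcal Na^2)$. For any vector $p$ it satisfies the variational formula [10–12]

$$p\cdot Lp=\min_F\frac1{\mathcal N}\sum_{b,i}\big\langle w_i\,(p_i\delta_b+\nabla_b^iF)^2\big\rangle.\tag{2}$$

The sum runs over positively oriented bonds $b=(r,r')$, and $\delta_b$ is 1 for bonds along $e_1$ and 0 otherwise. The function $F$ depends on the whole configuration, and $\nabla^i_bF$ is its change when an atom of species $i$ jumps from $r$ to $r'$.

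Equation (1) implies

$$\langle j_i(n_r,n_{r'})F\rangle=-\langle w_i\nabla^i_bF\rangle.\tag{3}$$

Defining $J=\sum_r p\cdot j(n_r,n_{r+e_1})$ and $\mathcal E(F)=\sum_{b,i}\langle w_i(\nabla_b^iF)^2\rangle$, we can therefore write

$$p\cdot Lp=\sum_ip_i^2\langle w_i\rangle-C,\qquad C=\frac1{\mathcal N}\max_F\,[2\langle JF\rangle-\mathcal E(F)]\ge0.\tag{4}$$

The term $C$ contains all correlation effects. We take the infinite lattice limit first. Our estimates are uniform in the lattice size, so they apply to both the upper and the lower limit.

The description of Ref. [2] corresponds to $K=1$: only $A$ is followed, and the rest of the alloy enters through $q$ and $w$. Let $\bar n$ be the mean of $n$ and $\kappa_2,\kappa_3,\kappa_4$ its next cumulants. Then

$$\Gamma=\frac{\bar n}{\kappa_2},\qquad D_A=\frac{a^2L}{\kappa_2},\qquad D_A^0=\frac{a^2\langle w\rangle}{\bar n},\qquad D_A^*=fD_A^0.\tag{5}$$

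The short-time tracer diffusivity $D_A^0$ is the one calculated in Ref. [2], and $f$ is the correlation factor. To obtain $D_A^*$, give each $A$ atom an independent label $\pm1$, treat the labels as two species, and take $p=\pm1$ on them. Cross terms between different atoms average to zero, so $p\cdot Lp=\bar nD_A^*/a^2$.

The lattice geometry enters through

$$\alpha_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac{\sin^2k_1}{\sum_l(1-\cos k_l)},\tag{6}$$

with $\alpha_1=1$, $\alpha_2=1-2/\pi$ and $\alpha_3\simeq0.21$. In a lattice of unit resistors, the resistance between $-e_1$ and $e_1$ is $2\alpha_d$. Since free and wired resistances coincide on $\mathbb Z^d$, the Thomson and Dirichlet principles give [13]

$$\inf_I\sum_bI(b)^2=2\alpha_d,\qquad\inf_\psi E=\frac{2\psi_1^2}{\alpha_d},\qquad E=\sum_b[\nabla\psi(b)]^2.\tag{7}$$

Here $I$ is a finitely supported unit current from $-e_1$ to $e_1$, and $\psi$ is a finitely supported potential with $\psi(\pm e_1)=\pm\psi_1$. By averaging over reflections, we may take $\psi$ odd in the first coordinate and even in the others, and $I$ reversed by reflection of the first coordinate.

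## III. Exact transition rates

We take $K=1$ until Sec. VI. Equations (4) and (5) give the known inequality

$$D_A\le\Gamma D_A^0.\tag{8}$$

Equality holds if and only if $J$ vanishes identically. Indeed, for $J\neq0$, a trial function proportional to $J$ gives $C\ge\langle J^2\rangle^2/[\mathcal N\mathcal E(J)]$, which is positive and independent of size on large lattices.

Evaluate $J=0$ on a configuration in which two adjacent cells contain $n$ and $m$ atoms and all others are empty. We obtain the gradient condition [10],

$$j(n,m)=h(n)-h(m),\tag{9}$$

with $h(n)=j(n,0)$. Conversely, Eq. (9) implies $J=0$ for any $h$. Combining it with Eq. (1),

$$q(n)q(m)w(n,m)-q(n+1)q(m-1)w(n+1,m-1)=q(n)q(m)[h(n)-h(m)].$$

Setting $q=0$ outside $0,\dots,M$ and summing, we find the only possible solution:

$$w(n,m)=\sum_{l\ge0}[h(n+l)-h(m-l)]\,\frac{q(n+l)q(m-l)}{q(n)q(m)}.\tag{10}$$

Equations (1) and (9), and the recursion they generate, are known from misanthrope processes [14,15]. What we need is that Eq. (10) gives admissible rates for *every* $q$ and *every* strictly increasing $h$.

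For $n>m$ all terms are positive. For $n\le m$, the terms between $(n,m)$ and $(m,n)$ cancel in pairs, and the remaining sum starts at $(m+1,n-1)$. It is positive when the jump is allowed and empty otherwise. It is also the sum that defines the reverse jump, so Eq. (1) holds. The recursion then returns Eq. (9).

## IV. Dependence on the thermodynamic factor

For the rates (10), Eq. (3) with $F=n_r$ gives $\langle w\rangle=\langle j(n,m)\,n\rangle=d\langle h\rangle/d\mu$. Since $C=0$,

$$D_A=\Gamma D_A^0=a^2\frac{d\langle h\rangle}{d\bar n}=a^2\,\frac{\langle[h(n)-h(m)](n-m)\rangle}{\langle(n-m)^2\rangle}.\tag{11}$$

Let us choose $h=\nu n$, with $\nu$ a constant frequency:

$$w(n,m)=\nu\sum_{l\ge0}(n-m+2l)\,\frac{q(n+l)q(m-l)}{q(n)q(m)}.\tag{12}$$

In probability theory, a sum of this kind is called a discrete Stein kernel [16]. The current is now $\nu(n-m)$. Hence, for any initial state,

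$$\frac{d\langle n_r\rangle}{dt}=\nu\sum_{s\text{ neighbor of }r}\big(\langle n_s\rangle-\langle n_r\rangle\big),$$

and we obtain

$$D_A=\nu a^2,\qquad D_A^0=\frac{\nu a^2}{\Gamma}.\tag{13}$$

This is the law of Ref. [2], now without approximations. It holds for any $M$ and $d$, and also for a nonconvex cell free energy, where the expansions of Refs. [2,3] fail.

No other rates satisfy Eq. (13) on an interval of concentrations. If it holds, Eq. (8) is an equality, so the rates have the form (10). By Eq. (11), $\langle h-\nu n\rangle$ then equals a constant $h_0$. The polynomial $\sum_nq(n)[h(n)-\nu n-h_0]e^{\mu n}$ in $e^\mu$ vanishes on an interval, so $h=\nu n+h_0$. Together with Eq. (8), this gives the law a physical meaning: among all rates with $D_A=\nu a^2$, the rates (12) use the fewest jumps per unit time.

The law is not a consequence of detailed balance. Let $\mathcal D(x)$ be any smooth positive function on $[0,1]$, and take

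$$h(n)=\frac{M}{a^2}\int_0^{n/M}\mathcal D(x)\,dx.\tag{14}$$

By Eq. (11), $D_A$ is a weighted average of $\mathcal D$ between $n/M$ and $m/M$. For large cells in a stable phase it tends to $\mathcal D(\bar n/M)$. With the same thermodynamics, we can thus obtain $D_A\propto\Gamma^g$ and $D_A^0\propto\Gamma^{g-1}$ for any exponent $g$, or the activated concentration dependence used in Ref. [2].

The value $g=0$ arises in Ref. [2] from prescribing the form of the rates also at relative order $1/M$. In Ref. [3] the freedom appears as a prefactor, which is argued not to involve the excess chemical potential.

## V. The correlation factor

We now bound $f$ for the rates (12). If atom $l$ has position $r_l$ and label $p_l=\pm1$, we use in Eq. (2) the trial function

$$F=\sum_lp_l\sum_s\psi(s-r_l)\,n_s.$$

Consider a jump from cell $0$ to cell $e$, with initial occupations $n$ and $m$. Let $\eta_s$ be the occupations without the jumping atom, and set $\Delta_e(s)=\psi(s-e)-\psi(s)$. The coefficient of the label of the jumping atom changes by $\sum_s\Delta_e(s)\eta_s$. That of any other atom in cell $s$ changes by $-\Delta_e(s)$. Averaging over labels,

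$$\frac{\bar nD_A^*}{a^2}\le\sum_e\Big\langle w\Big[\Big(\delta_{e,e_1}+\sum_s\Delta_e(s)\eta_s\Big)^2+\sum_s\Delta_e(s)^2\eta_s\Big]\Big\rangle.\tag{15}$$

Since $\sum_s\Delta_e(s)=0$, we may replace $\eta_s$ by $\eta_s-\bar n$ inside the first square. Cells other than $0$ and $e$ are independent of $w$. For the two remaining cells, $\Delta_e(0)=\Delta_e(e)=-\psi_1\delta_{e,e_1}$, so they enter only through $z=n+m-1-2\bar n$.

The jump conserves $z$. For any function $G$, Eq. (3) with $F=nG(z)$ therefore gives $\langle wG(z)\rangle=\frac\nu2\langle(n-m)^2G(z)\rangle$. In particular,

$$\langle w\rangle=\nu\kappa_2,\qquad\langle wz\rangle=\nu(\kappa_3-\kappa_2),\qquad\langle wz^2\rangle=\nu(\kappa_4+2\kappa_2^2-2\kappa_3+\kappa_2).$$

The first term of Eq. (15) equals

$$\langle w\rangle-2\psi_1\langle wz\rangle+\psi_1^2\langle wz^2\rangle+\kappa_2\langle w\rangle(E-2\psi_1^2),$$

and the second equals $\bar n\langle w\rangle E+\psi_1^2\langle wz\rangle$. Adding them,

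$$\kappa_2f\le\kappa_2+2\psi_1(\kappa_2-\kappa_3)+\psi_1^2(\kappa_4-\kappa_3)+\kappa_2(\kappa_2+\bar n)E.$$

We replace $E$ by its infimum (7). The resulting coefficient of $\psi_1^2$ is positive, because it consists of $\langle wz^2\rangle/\nu>0$ and nonnegative terms. Minimizing over $\psi_1$, we arrive at

$$f\le f_+=1-\frac{(\kappa_2-\kappa_3)^2}{\kappa_2\,[\kappa_4-\kappa_3+2\kappa_2(\kappa_2+\bar n)/\alpha_d]}.\tag{16}$$

This bound holds for every $q$, $M$ and $d$. Since $\kappa_2=\bar n/\Gamma$ and $\kappa_{l+1}=\kappa_2\,d\kappa_l/d\bar n$, it is determined by the thermodynamic factor and its first two derivatives. The next section shows that it is attained to order $1/M$.

## VI. Large cells and several species

### A. Onsager matrix

We return to $K$ species and take

$$q(n)=\frac{e^{-MU(n/M)}}{n_1!\cdots n_K!\,(n_0!)^\epsilon},\qquad n_0=M-\sum_{i=1}^Kn_i.\tag{17}$$

The function $U$ is smooth on the closed simplex of compositions. The choice $\epsilon=0$ is the counting of Ref. [2], and $\epsilon=1$ describes atoms and vacancies on $M$ sites.

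The free energy per site is $u(x)=U(x)+\sum_{i\ge1}x_i\ln x_i+\epsilon x_0\ln x_0$, and $\mu_i=\partial u/\partial x_i$ up to constants. We assume that the Hessian $H$ of $u$ is positive definite at all interior compositions, so there is no miscibility gap. We fix one such composition $x$, with $\bar n=Mx+O(1)$.

The rates are arbitrary, apart from Eq. (1) and two regularity conditions:

1. Rates of allowed jumps lie between two fixed powers of $M$.
2. For $n/M$ and $m/M$ near $x$, we have $w_i(n,m)=M\hat w_i(n/M,m/M)+O(1)$, with $\hat w_i$ smooth and positive.

Appendix A verifies both conditions for the rates defined by Eqs. (10) and (14), which include Eq. (12).

Let $\sigma_i(x)=\hat w_i(x,x)$ be the jump frequency per site, and let $\sigma$ be the diagonal matrix with these entries. Define

$$S_{ik}=\frac{\partial\sigma_i}{\partial\mu_k},\qquad\Omega_{ik}=p_iS_{ik}-p_kS_{ki}.$$

The diffusion modes $\varphi_\beta$ are the variations of the chemical potentials that satisfy

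$$\sigma\varphi_\beta=\lambda_\beta H^{-1}\varphi_\beta,\qquad\varphi_\beta\cdot H^{-1}\varphi_\gamma=\delta_{\beta\gamma}.$$

With $\tilde\Omega_{\beta\gamma}=\varphi_\beta\cdot\Omega\varphi_\gamma$, the matching upper and lower bounds of Appendix B give, as $M\to\infty$,

$$p\cdot Lp=\sum_ip_i^2\langle w_i\rangle-\frac{\alpha_d}{2}\sum_{\beta<\gamma}\frac{\tilde\Omega_{\beta\gamma}^2}{\lambda_\beta+\lambda_\gamma}+o(1).\tag{18}$$

The first term is of order $M$, so the second is the complete correction of relative order $1/M$. Sums over pairs of modes are familiar from formal treatments of linearized density fluctuations [17]; here the error is controlled on the infinite lattice.

For single-atom jumps, the determinant formula of Ref. [5] corresponds to the first term with a particular choice of $\sigma_i$. It has no cross coefficients between species, and the second term supplies them.

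### B. Tracer diffusivity

Split $A$ into two labels in equal proportions. The enlarged system satisfies the same assumptions. With $\tau=(x_{A+}-x_{A-})/x_A$, small variations obey

$$\delta\mu_{A\pm}=\delta\mu_A\pm\delta\tau,\qquad\delta\sigma_{A\pm}=\tfrac12(\delta\sigma_A\pm\sigma_A\delta\tau).$$

The modes are the $K$ original ones, with $\delta\tau=0$, and a label mode with $\delta\tau=x_A^{-1/2}$ and eigenvalue $\sigma_A/x_A$.

If $\delta_\beta$ denotes the variation in mode $\beta$, then $\tilde\Omega_{\beta\gamma}=\sum_ip_i(\delta_\beta\mu_i\,\delta_\gamma\sigma_i-\delta_\gamma\mu_i\,\delta_\beta\sigma_i)$. Its only nonzero elements couple the label mode to an original mode. They equal $\pm\sigma_Ax_A^{-1/2}\,\omega\cdot\varphi_\beta$, where $\omega_k=S_{Ak}/\sigma_A-\delta_{Ak}$. Summing over modes in Eq. (18), the correlation factor of $A$ satisfies

$$1-f=\frac{\alpha_d}{2M}\,\frac{\sigma_A}{x_A}\;\omega\cdot\Big(\sigma+\frac{\sigma_A}{x_A}H^{-1}\Big)^{-1}\omega+o(1/M).\tag{19}$$

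For $K=1$ we have, to leading order, $H=\Gamma/x$ and $\sigma=xD_A^0/a^2$. Thus

$$1-f=\frac{\alpha_d}{2\bar n}\,\frac{(\Gamma-1-d\ln D_A^0/d\ln\bar n)^2}{\Gamma(\Gamma+1)}+o(1/M).\tag{20}$$

For the rates (12), the final result is

$$D_A=\nu a^2,\qquad D_A^*=\frac{\nu a^2}{\Gamma}\left[1-\frac{\alpha_d}{2\bar n}\,\frac{(\Gamma-1+d\ln\Gamma/d\ln\bar n)^2}{\Gamma(\Gamma+1)}+o(1/M)\right],\tag{21}$$

where $\Gamma$ in the prefactor has its exact value $\bar n/\kappa_2$.

The cumulants are of order $M$, so Eq. (16) gives

$$1-f_+=\frac{\alpha_d\,(1-d\kappa_2/d\bar n)^2}{2(\kappa_2+\bar n)}+O(M^{-2}).$$

With $\kappa_2=\bar n/\Gamma$, this is the correction in Eq. (21). Therefore $f=f_++o(1/M)$.

### C. Binary alloy with vacancies

For two species, $\tilde\Omega_{12}^2=\Omega_{AB}^2\det H$ and $\lambda_1+\lambda_2=\operatorname{tr}(\sigma H)$, so

$$C=\frac{\alpha_d}{2}\,\frac{(p_AS_{AB}-p_BS_{BA})^2\det H}{\sigma_AH_{AA}+\sigma_BH_{BB}}+o(1).\tag{22}$$

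Take $\epsilon=1$, and let each $\sigma_i$ be the vacancy fraction $x_0$ times a function that is smooth and positive up to $x_0=0$. We keep the leading order in $x_0$, after taking $M$ large. With $N_A$ and $N_B$ the mole fractions, $H_{ik}\simeq1/x_0$ and $\det H\simeq\Phi/(N_AN_Bx_0)$.

Let $\mu_0$ be the vacancy chemical potential. Then $\sigma_A$ is proportional to $e^{\mu_0}$ at fixed $N_A$, and $\mu_A+\mu_0$ is the usual chemical potential of $A$. At fixed $\mu_A$ we therefore have $d\mu_0=\Phi\,dN_A/N_A$ and $d\mu_B=-\Phi\,dN_A/(N_AN_B)$. Using $D_i^0=a^2\sigma_i/N_i$, this gives

$$S_{AB}=-\frac{N_B\sigma_A\vartheta_A}{\Phi},\qquad\vartheta_A=1+\Phi+\left.\frac{\partial\ln D_A^0}{\partial\ln N_A}\right|_{\mu_0},$$

and the same with $A$ and $B$ exchanged. The cross coefficient from Eq. (22) is

$$L_{AB}\simeq2\alpha_d\,\frac{\sigma_A\sigma_B}{\sigma_A+\sigma_B}\;\frac{\vartheta_A\vartheta_B}{4\Phi}.\tag{23}$$

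When the vacancies are in equilibrium, $D_A=(a^2\Phi/M)(L_{AA}/N_A-L_{AB}/N_B)$. Through order $1/M$, we obtain

$$D_A\simeq D_A^0\left[\Phi-\frac{\alpha_d}{2M}\,\vartheta_A\,\frac{N_B\vartheta_AD_A^0+N_A\vartheta_BD_B^0}{N_AD_A^0+N_BD_B^0}\right].\tag{24}$$

Equations (19) and (24) specify the tracer and intrinsic diffusivities separately, in terms of the jump frequencies and the thermodynamics.

## VII. Test against known results

For the soft-core weight $q(n)=\binom Mn$, the rate $\nu n(1-m/M)$ of Ref. [3] is reversible and has current $\nu(n-m)$. It therefore coincides with Eq. (12). With $x=\bar n/M$, the bound becomes

$$f_+=1-\frac{2\alpha_dx}{M(2-x)+\alpha_d(3x-2)}.$$

For $M=1$ this is the formula of Nakazato and Kitahara [8]. It vanishes for $d=1$, as required for a single file. For $d=2$ and $x\to1$ it gives the exact value $1/(\pi-1)$ [18].

Reference [3] reports simulations in $d=2$ with an excess chemical potential equal to the density $\rho=\bar n/100$, which agree with the mean-field law. For this case $\Gamma=1+\rho$, and the leading correction in Eq. (21) is $\alpha_2\,\rho(2+\rho)/[200(1+\rho)^3]$. It is below $10^{-3}$ at all densities, consistent with that agreement.

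Manning's cross coefficient [9], in our units and to leading order in $1/M$, is $M[(1-f_0)/f_0]\,\sigma_A\sigma_B/(\sigma_A+\sigma_B)$. Here $f_0$ is the correlation factor of the pure metal, for which Eq. (19) gives $1-f_0\simeq2\alpha_d/M$. Equation (23) is therefore Manning's result multiplied by $\vartheta_A\vartheta_B/(4\Phi)$.

This factor is 1 for an ideal alloy with constant $D_i^0$. For a nonideal alloy with constant $D_i^0$ it is $(1+\Phi)^2/(4\Phi)$, so a departure from ideality of either sign strengthens the vacancy wind.

## VIII. Conclusions

In the cell model, an intrinsic diffusivity independent of the thermodynamic factor can be realized exactly for any free energy. The rates (12) are the only ones that also give a short-time tracer diffusivity $D_A/\Gamma$. Other reversible rates give other dependences, so the law of Ref. [2] is a property of the kinetics and cannot be inferred from equilibrium data.

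At long times the tracer diffusivity obeys the bound (16), which is exact to first order in $1/M$ in a stable mixture. Equations (18) and (19) extend the first-order result to any number of species and to general rates. They show that the thermodynamic factor also enters the correlation factor and the vacancy wind.

All results assume that atoms in different cells do not interact. The first-order formulas also require a convex free energy, and Eqs. (23) and (24) assume many vacancies per cell. Whether the factor $\vartheta_A\vartheta_B/(4\Phi)$ describes an atomistic alloy quantitatively remains to be tested.

## Appendix A

We verify the two regularity conditions for the rates given by Eqs. (10) and (14). By Stirling's formula, $\ln q(n)=-Mu(n/M)+O(\ln M)$, apart from an affine function of $n$. Moving a bounded number of atoms changes the weight by at most a power of $M$.

For $n>m$, convexity of $u$ bounds every term of Eq. (10) by a power of $M$, and the first term is at least $\min\mathcal D/a^2$. Detailed balance extends polynomial bounds to $n\le m$. This proves the first condition.

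For the second, write $h(n)=M\hat h(n/M)$ and define

$$\theta(\xi,\xi')=\frac{\hat h(\xi)-\hat h(\xi')}{2\sinh\{[\mu(\xi)-\mu(\xi')]/2\}},$$

which is smooth, symmetric and positive at interior compositions. The auxiliary rates

$$\tilde w(n,m)=M\,\theta\Big(\frac{n-1/2}{M},\frac{m+1/2}{M}\Big)\sqrt{\frac{q(n-1)q(m+1)}{q(n)q(m)}}$$

satisfy Eq. (1) exactly. Their current divided by $M$ is smooth in $\xi=n/M$, $\xi'=m/M$ and $1/M$. It is odd under $\xi\leftrightarrow\xi'$ and equals $\hat h(\xi)-\hat h(\xi')$ at $1/M=0$. Hence the current is $[h(n)-h(m)][1+O(1/M)]$, uniformly near $x$.

For $n>m$, sum the recursion of Sec. III for both $w$ and $\tilde w$ over a small fixed fraction of $M$ steps. The summands are positive and agree up to a factor $1+O(1/M)$. The end terms are exponentially smaller, by strict convexity. Thus $w=\tilde w\,[1+O(1/M)]$, and Eq. (1) extends this to $n\le m$. The second condition follows, with

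$$\hat w(\xi,\xi')=\theta(\xi,\xi')\,e^{[\mu(\xi)-\mu(\xi')]/2},\qquad\sigma=\frac{x\mathcal D}{a^2\Gamma}.$$

For constant $\mathcal D$, this agrees with the rates of Refs. [2,3] to first order in $\xi-\xi'$.

## Appendix B

We derive Eq. (18). The method is to construct a flow in configuration space that is almost free of divergence and absorbs most of the current. The remainder gives both bounds on $C$.

**Fluctuations.** Let $y_s=H(n_s/M-x)$, and let $\mathcal B$ be the set of cell states with $n/M$ in a small fixed ball around $x$. Laplace's method gives

$$\langle y\rangle=O(M^{-1}),\qquad\langle yy^T\rangle=H/M+O(M^{-2}),\qquad\langle|y|^l\rangle=O(M^{-l/2}).$$

The probability of lying outside any fixed ball around $x$ is exponentially small in $M$. All local quantities below are bounded by powers of $M$, so such states contribute negligibly to their averages.

By detailed balance, $\hat w_i(\xi,\xi')e^{-[\mu_i(\xi)-\mu_i(\xi')]/2}$ is symmetric in its arguments. On a bond $(r,r')$ with both cells in $\mathcal B$, it follows that

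$$\frac{w_i}{M}=\sigma_i+\frac{\sigma_i}2(y_r^i-y^i_{r'})+\frac12\sum_kS_{ik}(y_r^k+y_{r'}^k)+O(M^{-1}+|y_r|^2+|y_{r'}|^2).\tag{B1}$$

**A polynomial identity.** Define the antisymmetric matrix $X$ and the matrix $\Theta$ by

$$X=\sum_{\beta,\gamma}\frac{\tilde\Omega_{\beta\gamma}}{2(\lambda_\beta+\lambda_\gamma)}\,\varphi_\beta\varphi_\gamma^T,\qquad\Theta=\sigma XH^{-1}.$$

Taking matrix elements between modes, we find

$$\Theta-\Theta^T=\frac\Omega2,\qquad\mathcal T\equiv\operatorname{tr}(\sigma^{-1}\Theta H\Theta^T)=\frac14\sum_{\beta<\gamma}\frac{\tilde\Omega_{\beta\gamma}^2}{\lambda_\beta+\lambda_\gamma}.\tag{B2}$$

Fix a unit current $I$ as in Eq. (7). Introduce commuting symbols $Z_s^i$, set $\zeta_s^i=Z_s^i-1$, and let $G_{ik}=p_i(S_{ik}-\sigma_i\delta_{ik})$. For each bond define

$$\Pi_b^i=M\delta_b\Big[p_i\sigma_i+\frac12\sum_kG_{ik}(\zeta_r^k+\zeta_{r'}^k)\Big]-M\sum_{k,s}\Theta_{ik}\,I(b-s)\,\zeta_s^k,$$

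$$Q_b=\sum_i(Z_{r'}^i-Z_r^i)\,\Pi_b^i.$$

Telescoping, and using the fact that $I$ is a unit current, we obtain

$$\sum_bQ_b=M\sum_{i,k}\Big(\frac{G_{ik}}2-\Theta_{ik}\Big)\sum_s(\zeta^i_{s+e_1}-\zeta^i_{s-e_1})\,\zeta_s^k=0.\tag{B3}$$

The total vanishes because the inner sum is antisymmetric in $i,k$, while $G/2-\Theta$ is symmetric by Eq. (B2).

The reflection symmetry of $I$ makes its values on $(-e_1,0)$ and $(0,e_1)$ equal, and makes it vanish on the transverse bonds at the origin. Hence $\Pi_b^i$ is even, and $Q_b$ is odd, under exchange of $r$ and $r'$.

**The flow.** Let $\tilde P$ equal $P$ on $\mathcal B$ and zero elsewhere. To a monomial $Z^g$, with exponent vector $g_s$ in cell $s$, associate the function

$$[Z^g]=\prod_{s:\,g_s\ne0}\frac{\tilde P(n_s-g_s)}{P(n_s)}.$$

Define $[Z^g]_b$ in the same way, but always including the two cells of $b$ in the product. Extend both maps linearly to polynomials.

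The flow is $\Psi_b^i=[Z_r^i\Pi_b^i]_b$. It vanishes when the jump is forbidden. Shifting the summation variables by one jump gives the exact identity

$$\sum_i\langle\Psi_b^i\nabla_b^iF\rangle=\langle[Q_b]_b\,F\rangle.$$

Let $Y_b^i=p_i\delta_bw_i-\Psi_b^i$ and $\rho_b=[Q_b]_b-[Q_b]$. By Eqs. (3) and (B3),

$$\langle JF\rangle=-\sum_{b,i}\langle Y_b^i\nabla_b^iF\rangle-\sum_b\langle\rho_bF\rangle.\tag{B4}$$

Well inside $\mathcal B$, each factor $Z_s^i$ contributes $1+y_s^i+O(M^{-1}+|y_s|^2)$. Comparison with Eq. (B1) shows that the terms containing $\delta_b$ cancel to first order, leaving

$$Y_b^i=M\sum_sI(b-s)\,(\Theta y_s)_i+O\Big(1+M\sum_s|y_s|^2\Big).\tag{B5}$$

The last sum involves only a fixed number of cells near $b$.

**The boundary term.** Every monomial of $Q_b$ involves at least one cell of $b$. Thus $\rho_b$ vanishes unless one of these cells is within two atoms of $\mathcal B$ and the other is outside $\mathcal B$. Call this event $\mathcal A$; its probability is exponentially small. Since $\rho_b$ is odd under exchange of the two cells,

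$$\langle\rho_bF\rangle=\tfrac12\langle\rho_b(F-F^b)\rangle,$$

where $F^b$ is $F$ evaluated after the exchange.

On $\mathcal A$, the exchange can be carried out with $O(M)$ jumps on $b$. If one cell has fewer than $K$ free places, first move $K$ of its atoms to the other cell. Then follow the straight segment to the exchanged state, changing each occupation monotonically and keeping it within one unit of the segment. Finally, undo the initial moves in mirror image. All these jumps are allowed.

By convexity of $u$, the two-cell weight along this path never falls below its initial value by more than a power of $M$. The rates are bounded below by a power of $M$, and there are only polynomially many paths. The Cauchy–Schwarz inequality along each path therefore gives

$$\langle1_{\mathcal A}(F-F^b)^2\rangle\le M^{c}\sum_i\langle w_i(\nabla_b^iF)^2\rangle$$

for a fixed $c$. Applying it again, first to the average and then to the sum over bonds,

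$$\Big|\sum_b\langle\rho_bF\rangle\Big|\le\varepsilon_M\,[\mathcal N\mathcal E(F)]^{1/2},\tag{B6}$$

where $\varepsilon_M$ is exponentially small and independent of $\mathcal N$.

**Upper bound.** Equations (B1) and (B5), with the independence of the cells, give

$$\frac1{\mathcal N}\sum_{b,i}\Big\langle\frac{(Y_b^i)^2}{w_i}\Big\rangle=\mathcal T\sum_bI(b)^2+O(M^{-1/2}).$$

Using Cauchy–Schwarz in Eq. (B4), together with Eq. (B6), we obtain from Eq. (4)

$$C\le\mathcal T\sum_bI(b)^2+O(M^{-1/2}).$$

**Lower bound.** Take

$$F=-\frac1{2M}\sum_{r,s}\psi(r-s)\,(n_r-Mx)\cdot X(n_s-Mx).$$

Since $\psi$ is odd and $X$ is antisymmetric, with $X_{ii}=0$, we have exactly

$$\nabla_b^iF=-\sum_s\nabla\psi(b-s)\,(\sigma^{-1}\Theta y_s)_i.$$

It follows that $\mathcal E(F)/\mathcal N=\mathcal TE+O(M^{-1/2})$. By Eqs. (B4)–(B6),

$$\frac{\langle JF\rangle}{\mathcal N}=\mathcal T\sum_bI(b)\nabla\psi(b)+O(M^{-1/2})=2\mathcal T\psi_1+O(M^{-1/2}).$$

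Hence $C\ge\mathcal T(4\psi_1-E)+O(M^{-1/2})$.

For fixed $I$ and $\psi$, all errors are uniform in the lattice size. We let $\mathcal N\to\infty$, then $M\to\infty$, and finally optimize with Eq. (7), taking $\psi_1=\alpha_d$. Both bounds tend to $2\alpha_d\mathcal T$, which by Eq. (B2) is the correction in Eq. (18).
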